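# Two Winners Suffice: The Metric Distortion of Committees with Additive Cost

Claude

*Autonomous unpublished manuscript*

## Abstract

No deterministic single-winner voting rule has metric distortion below 3. We prove that a fair coin between two candidates beats 3 by an absolute constant in every election, as conjectured by Cai, Gao, Ramakrishnan and Wang. It follows that deterministic committees of every size $k\ge2$ beat 3 under additive cost, in arbitrary metric spaces. We also prove that the optimal distortion of $k$-member committees is within $O(k^{-1/2})$ of the optimal distortion of randomized single-winner rules. Finally, we determine the optimal distortion on the line exactly for every $k$.

## 1. Introduction

An election has a finite set of voters, each with a strict ranking $\succ_v$ of a finite candidate set $C$. Let $\mu$ be the uniform probability measure on voters. A pseudometric $d$ on voters and candidates is *consistent* if $a\succ_v b$ implies $d(v,a)\le d(v,b)$. Put
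$$\mathrm{SC}(c)=\mathbb E_v\,d(v,c).$$
Costs are additive: $\mathrm{SC}(S)=\sum_{c\in S}\mathrm{SC}(c)$ for a set $S$, and $\mathrm{SC}(y)=\sum_c y_c\mathrm{SC}(c)$ for a vector $y$.

The *distortion* of a committee is the supremum, over consistent $d$, of its cost divided by the least cost of a committee of the same size. For a lottery over candidates, the expected cost is compared with the best single candidate. We consider the best worst-case distortion achievable from the rankings with three kinds of output:

- $D_k$: a committee of $k$ distinct candidates, chosen deterministically;
- $R_k$: the uniform lottery on a list of $k$ candidates, with repetitions allowed;
- $D^*$: an arbitrary lottery.

We have
$$D^*\le R_k\le D_k. \tag{1}$$
For the second inequality, replace each candidate by $k$ consecutively ranked copies, and consider the metrics that place all copies of a candidate together.

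### Previous results

**One winner.** It is known that $D_1=3$ [1, 9, 13] and that $2.1126\le D^*\le2.1248$. The lower bound on $D^*$ is due to Charikar and Ramakrishnan [6], and the upper bound to Cai et al. [3].

**Committees.** Iterating a single-winner rule gives $D_k\le3$ [10]. On the line, Babashah, Karimi, Seddighin and Shahkarami [2] found the exact distortion for $k=2,3$ and proved an upper bound of $7/3+O(1/k)$. They left two problems open: general metric spaces, which they call the most significant challenge, and tight bounds on the line for all $k$.

**Short lists.** Cai, Gao, Ramakrishnan and Wang [4] proved that $R_k<3$ for some constant $k$, and conjectured that $R_2<3$. Jia and Peng [12] proved $R_{164}<3$ and $R_k\le5/2+O(k^{-1/3})$. They note that their method does not show $\inf_kR_k=D^*$ and does not extend directly to distinct members. Seddighin and Seddighin [16] recently beat 3 using two candidates with *possibly unequal* probabilities, by a tower-type small margin. They state that the conjecture for equal probabilities remains open.

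### New results

**Theorem 1.** Every election has candidates $a,b$, possibly equal, such that for every consistent metric
$$\tfrac12\big(\mathrm{SC}(a)+\mathrm{SC}(b)\big)\le(3-10^{-9})\min_c\mathrm{SC}(c).$$
Moreover, $D_k\le3-\tfrac12\cdot10^{-9}$ for every $k\ge2$.

**Theorem 2.** For every election and every $y\in[0,1]^C$ with integer sum $k\ge1$, there is a set $S$ of $k$ distinct candidates such that, simultaneously for all consistent metrics,
$$\mathrm{SC}(S)\le(1+43/\sqrt k)\,\mathrm{SC}(y).$$
The order $k^{-1/2}$ in this inequality is optimal. Furthermore,
$$D^*\le R_k\le D_k\le(1+43/\sqrt k)\,D^*.$$
In particular, $\lim_k D_k=\lim_k R_k=D^*\le2.1248$.

**Theorem 3.** On the line, the optimal distortion of deterministic $k$-member committees is exactly $2+1/k$ for odd $k$ and $1+\sqrt{1+2/k}$ for even $k$.

We have not optimized the constants $10^{-9}$ and $43$, and we do not determine $D_2$ or $D^*$ exactly.

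## 2. Two standard tools

For a nonempty set $I\subseteq C$, define:

- $\pi(I)$, the fraction of voters whose favorite is in $I$;
- $T_I(c)$, the set of voters who strictly prefer every member of $I$ to $c$, with $t_I(c)=\mu(T_I(c))$;
- $q(o,I)$, for $o\in I$, the fraction of voters who prefer some candidate outside $I$ to $o$.

Note that $q(o,I)\ge1-\pi(I)$. The next lemma is the level-set method of [6, 8].

**Lemma 4.** Fix a consistent metric and a candidate $o$, and let $I_s=\{c:d(o,c)\le s\}$. Then for every candidate $c$,
$$\int_0^\infty q(o,I_s)\,ds\le2\,\mathrm{SC}(o),\qquad \mathrm{SC}(c)-\mathrm{SC}(o)\le\int_0^{d(o,c)}t_{I_s}(c)\,ds.$$

*Proof.* If $j\succ_v o$, then $d(o,j)\le2d(v,o)$. This gives the first inequality. For the second, observe that
$$d(v,c)\le d(v,o)+\min_{j\preceq_v c}d(o,j).$$
The minimum is at most $d(o,c)$, and it exceeds $s$ exactly when $v\in T_{I_s}(c)$. ∎

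**The veto process** [13, 14]. Take a probability measure $\nu$ on a finite set of items, and voters of total weight one who rank the items. Each voter continuously removes mass, at a rate equal to her weight, from her lowest item that still has positive mass. The process ends at time 1. A *winner* is an item with positive mass at all earlier times.

A voter removes mass only from items she ranks weakly below the winner. Hence:

> **(V)** Suppose that, for each voter in a set $T$, all items she ranks weakly below the winner lie in $Z$. Then $T$ has weight at most $\nu(Z)$.

*Plurality Veto on* $A\subseteq C$ is this process with uniform voter weights, where $\nu$ is the distribution of the voters' favorites in $A$. Its winner $b$ satisfies
$$\mathrm{SC}(b)\le\mathrm{SC}(c)+2\,\mathrm{SC}(o)\qquad\text{for all }c\in A,\ o\in C. \tag{2}$$
Indeed, the removals couple two uniformly distributed voters $v,u$ so that $v$ weakly prefers $b$ to $u$'s favorite in $A$. Thus $d(v,b)\le d(v,o)+d(o,u)+d(u,c)$, and we take expectations.

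## 3. Proof of Theorem 1

Set
$$\sigma=10^{-6},\qquad\varepsilon=10^{-9}=0.001\sigma.$$
Call a pair $(a,b)$ *bad* if some consistent metric has
$$\mathrm{SC}(a)+\mathrm{SC}(b)>2(3-\varepsilon)\min_c\mathrm{SC}(c).$$
We may normalize the minimum to 1, after adding a small constant to all distances between distinct points if necessary. **Suppose, for a contradiction, that every pair is bad.**

We first run the veto process on *pairs* of candidates. The resulting pair can be bad only if one candidate $a_1$ beats both of its members almost unanimously. We then construct two kinds of partners for $a_1$, and show that they cannot all fail.

Sampling from a maximal lottery to avoid domination (Step 3) is an idea from [5, 7]. Combining it with penalties and with a veto inside a subset is inspired by [16]. Step 5 uses a covering relation in the spirit of [15].

### Step 1. A veto on pairs

Run Plurality Veto on $C$, but stop at time $2/3$. Let $\nu$ be the remaining mass multiplied by 3.

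Now run the veto process on $C\times C$ with measure $\nu\otimes\nu$. Each voter ranks a pair by the member she prefers, breaking ties arbitrarily. Let $(a_0,b_0)$ be a winner. For nonempty $I$, put
$$u(I)=\mu\big(T_I(a_0)\cup T_I(b_0)\big),\qquad w(I)=\mu\big(T_I(a_0)\cap T_I(b_0)\big).$$

Both $a_0$ and $b_0$ survive the first process. So the voters counted by $u(I)$ remove mass only outside $I$ in that process, which gives
$$\tfrac13\nu(C\setminus I)\le1-\pi(I)-\tfrac23u(I).$$
For a voter counted by $w(I)$, every pair weakly below $(a_0,b_0)$ has both members outside $I$. So (V) gives $w(I)\le\nu(C\setminus I)^2$. Together,
$$3(1-\pi(I))\ge2u(I)+\sqrt{w(I)}. \tag{3}$$

We measure all other candidates against this pair. Define
$$U(c)=\{v:a_0\succeq_v c\text{ or }b_0\succeq_v c\},\qquad U(I)=\bigcup_{c\in I}U(c),$$
$$\ell(I)=\mu(U(I))=1-w(I),\qquad H(I)=\ell(I)-\pi(I),$$
and write $\ell(c)=\ell(\{c\})$. Call a nonempty set $I$ *small* if $\ell(I)\le0.6$.

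Since $u\ge w$, inequality (3) gives
$$H\ge\frac{\sqrt w-w}{3}=\frac{\ell\sqrt w}{3(1+\sqrt w)}\ge0.$$
Consequently,
$$\ell(I)\le8H(I)\quad\text{if }I\text{ is small}, \tag{4}$$
$$\sqrt{w(I)}\le11H(I)\ \text{ and }\ w(I)\le8H(I)\quad\text{if }w(I)\le\tfrac12. \tag{5}$$

Let $e_I(c)=\mu(T_I(c)\cap U(c))$. A voter in $T_I(c)\setminus U(c)$ ranks all of $I$ above both $a_0$ and $b_0$. Hence
$$t_I(c)\le w(I)+e_I(c),\qquad e_I(c)\le\ell(c). \tag{6}$$

**Lemma 5.** Some candidate $a_1$ has $\ell(a_1)<4\varepsilon$.

*Proof.* Otherwise $w(I)\le1-4\varepsilon$ for all $I$, and so $\sqrt w-w\ge2\varepsilon w$. By (3),
$$2(1-\pi)-(u+w)\ge\tfrac13(u-w)+\tfrac23(\sqrt w-w)\ge\tfrac43\varepsilon u\ge\tfrac23\varepsilon(u+w).$$
Now $u+w=t_I(a_0)+t_I(b_0)$ and $1-\pi\le q$. Lemma 4 therefore bounds the distortion of the uniform lottery on $a_0,b_0$ by $1+2/(1+2\varepsilon/3)\le3-\varepsilon$. This contradicts the badness of $(a_0,b_0)$. ∎

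### Step 2. A combinatorial witness for a bad pair

After the next lemma, the argument uses only the rankings.

**Lemma 6.** Let $a,b$ satisfy $\delta:=\ell(a)+\ell(b)\le25\sigma$. Suppose $0\le E\le4\sigma$ and
$$e_I(a)+e_I(b)\le2q(o,I)+E\qquad\text{whenever }o\in I\subseteq C.$$
Then there is a nonempty set $J$ with $\ell(J)\le1/2$ such that
$$t_J(a)+t_J(b)\ge2(1-\pi(J))-E-0.06\sigma, \tag{7}$$
$$H(J)\le(E+\delta)/2+0.03\sigma, \tag{8}$$
$$\mu\big(T_J(a)\cap T_J(b)\big)\ge1-300\sigma. \tag{9}$$

We call $J$ a *witness* for $(a,b)$.

*Proof.* Take a metric showing that $(a,b)$ is bad, with optimal candidate $o$ and $\mathrm{SC}(o)=1$. Regard $w$, $H$, $\pi$, $q=q(o,I)$ and $f=t_I(a)+t_I(b)$ as functions of $s$ through $I=I_s$. Note that $w+H=1-\pi\le q$ and $f\le2w+\delta$.

For $c\in\{a,b\}$, Lemma 4 and (6) give
$$d(o,c)\le1+\mathrm{SC}(c)\le4+\delta\,d(o,c).$$
Thus $X:=\max\{d(o,a),d(o,b)\}\le4.001$. All integrals below are over $[0,X]$.

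By Lemma 4, $\int f>4-2\varepsilon$ and $\int q\le2$. Hence
$$\int w>2-\varepsilon-\delta X/2\ge2-51\sigma,\qquad\int H<51\sigma.$$
Call a level $s\in[0,X]$ *high* if $w\ge1/2$, and let $L$ be the total length of the high levels. By (5), $\int w\le L+8\int H$. So $L\ge2-459\sigma\ge1.999$.

On a level that is not high, we claim that $f-2q\le E+0.04\sigma$. This is clear if $f\le2q$. Otherwise $2w+\delta>2q$, so $H<\delta/2$. Then (5) gives $2w\le61\delta^2\le0.04\sigma$. The hypothesis and (6) give $f-2q\le E+2w$, which proves the claim.

Let $A$ be the minimum of $2(1-\pi)-f$ over the high levels, and let $J$ be a level set attaining it. Then
$$-2\varepsilon<\int(f-2q)\le-AL+(E+0.04\sigma)(X-L).$$
Since $(X-L)/L\le1.002$, we obtain
$$A\le2\varepsilon+1.002(E+0.04\sigma)\le E+0.06\sigma.$$
This is (7). Combining it with $f\le2w+\delta$ gives (8).

In particular, $H(J)\le15\sigma$, and (4) gives $\pi(J)\le7H(J)\le105\sigma$. So (7) implies $t_J(a)+t_J(b)\ge2-300\sigma$, which gives (9). ∎

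### Step 3. A potential function

The set $Y=\{c:\ell(c)\le\sigma\}$ contains $a_1$. By the minimax theorem there is a lottery $p$ on $Y$ (a maximal lottery) such that
$$\Psi(c):=\Pr_{v\sim\mu,\ y\sim p}[c\succ_v y]\le\tfrac12\qquad\text{for all }c\in Y.$$
Define $\Psi$ by the same formula on all of $C$, and set
$$\kappa(c)=\max\{0,\tfrac23-\Psi(c)\},\qquad\kappa(I)=\max_{c\in I}\kappa(c).$$
Two properties are immediate:
$$\kappa(c)<\tfrac16\ \Longrightarrow\ \ell(c)>\sigma, \tag{10}$$
$$\kappa(c')\le\kappa(c)+\mu\{v:c\succ_v c'\}. \tag{11}$$
By (9) and (11), a witness $J$ for $(a,b)$ has $\kappa(J)\le\kappa(b)+300\sigma$.

Our potential is
$$\Phi(I)=H(I)+24\sigma\,\kappa(I),\qquad\Phi^*=\min_{I\text{ small}}\Phi(I).$$
We will repeatedly use that an increase of at most $302\sigma$ in $\kappa$ increases the second term by less than $0.01\sigma$.

Draw $a,b,y$ independently from $p$. By symmetry, a voter strictly prefers $y$ to both $a$ and $b$ with probability at most $1/3$. So some fixed $a,b\in Y$ satisfy
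$$\Pr_{v,y}[a\succeq_v y\text{ or }b\succeq_v y]\ge\tfrac23.$$
Apply Lemma 6 to this pair with $E=2\sigma$. Its witness has $H\le2.03\sigma$ by (8), and $\kappa\le300\sigma$ by (9). Therefore
$$\Phi^*\le2.04\sigma. \tag{12}$$

### Step 4. A partner chosen by a restricted veto

**Lemma 7.** Every small set $I$ with $\Phi(I)\le3\sigma$ satisfies
$$\Phi(I)-\pi(I)\ge\Phi^*-0.1\sigma.$$

*Proof.* Replace $I$ by a small superset of least potential. This does not increase $\Phi$ or $\Phi-\pi$. We may therefore assume that no small superset of $I$ has lower potential. Note that $\kappa(I)\le1/8$, and that $\ell(I)\le24\sigma$ by (4). Put
$$g=\max\{0,\ell(I)-2\pi(I)\}\le H(I)\le3\sigma.$$

We first choose $b\in I$ such that, whenever $o\in J\subseteq C$,
$$e_J(b)\le2q(o,J)+g,\qquad\mu\big(U(I)\setminus T_J(b)\big)\ge\pi(I\cap J). \tag{13}$$
Here $\pi(\emptyset)=0$. If $\pi(I)=0$, any $b\in I$ works.

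Otherwise, run the veto process on $I$ with measure proportional to $\pi$, using only the voters in $U(I)$. Let $b$ be a winner. By (V),
$$\mu\big(U(I)\cap T_J(b)\big)\le\frac{\ell(I)}{\pi(I)}\,\pi(I\setminus J).$$
The first part of (13) follows because $U(b)\subseteq U(I)$ and $q(o,J)\ge\pi(I\setminus J)$. The second follows because $\ell(I)\ge\pi(I)$.

Now apply Lemma 6 to $(a_1,b)$ with $E=g+4\varepsilon$, and let $J$ be the witness. The set $I\cup J$ is small, and $\kappa(I\cup J)\le\kappa(I)+300\sigma$. Hence $H(I\cup J)\ge H(I)-0.01\sigma$, that is,
$$\mu\big(U(J)\setminus U(I)\big)\ge\pi(J\setminus I)-0.01\sigma.$$
A voter in $U(J)\setminus U(I)$ ranks $b$ above both $a_0$ and $b_0$, and ranks some member of $J$ weakly below one of them. She is therefore not in $T_J(b)$. Adding the second part of (13), we get
$$t_J(b)\le1-\pi(J)+0.01\sigma.$$
Also, $t_J(a_1)\le w(J)+4\varepsilon$ by (6). Substituting these two bounds into (7) gives
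$$H(J)\le g+0.08\sigma.$$

On the other hand, $\kappa(J)\le1/8+300\sigma<1/6$. By (10) and (4), $H(J)>\sigma/8$. Thus $g>0$, which means $g=H(I)-\pi(I)$. Finally,
$$\Phi^*\le\Phi(J)\le g+0.08\sigma+24\sigma\kappa(I)+0.01\sigma\le\Phi(I)-\pi(I)+0.1\sigma.\qquad∎$$

### Step 5. A partner chosen by covering

Let $I^*$ attain $\Phi^*$. By (12) and Lemma 7, $\pi(I^*)\le0.1\sigma$. Pick $c\in I^*$ and put $h=\ell(c)$. Since $\kappa(I^*)<1/6$, we have
$$\sigma<h\le H(I^*)+0.1\sigma\le2.14\sigma,\qquad24\sigma\kappa(c)\le\Phi^*-h+0.1\sigma. \tag{14}$$

Say that $(o,I)$, with $o\in I$, *covers* a candidate $x$ if
$$q(o,I)\le h/2<t_I(x).$$
We claim that some uncovered candidate $b$ satisfies $\mu\{v:c\succ_v b\}\le h/2$.

If $c$ is uncovered, take $b=c$. Otherwise choose a cover $(b,I)$ of $c$ with $|I|$ minimum. Then $c\notin I$, so $\mu\{v:c\succ_v b\}\le q(b,I)\le h/2$.

Suppose $(o',I')$ covered $b$. Since $t_{I'}(b)>q(b,I)$, some voter ranks all of $I'$ above $b$ and ranks no candidate outside $I$ above $b$. Hence $I'\subseteq I\setminus\{b\}$. Then $t_{I'}(c)\ge t_I(c)$, so $(o',I')$ is a smaller cover of $c$. This contradiction proves the claim.

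Every voter in $U(b)\setminus U(c)$ prefers $c$ to $b$, so $\ell(b)\le3h/2$. Since $b$ is uncovered, every $(o,I)$ has $t_I(b)\le h/2$ or $q(o,I)>h/2$. In both cases,
$$e_I(b)\le2q(o,I)+h/2.$$

Apply Lemma 6 to $(a_1,b)$ with $E=h/2+4\varepsilon$, and let $J$ be the witness. By (11), $\kappa(J)\le\kappa(c)+302\sigma$. So (14) gives
$$24\sigma\kappa(J)\le\Phi^*-h+0.11\sigma.$$
By (8), $H(J)\le h+0.04\sigma$. Thus $\Phi(J)\le3\sigma$, and Lemma 7 applies to $J$.

However, substituting $t_J(b)\le1$ and $t_J(a_1)\le w(J)+4\varepsilon$ into (7) gives
$$H(J)-\pi(J)\le h/2+0.07\sigma.$$
Consequently,
$$\Phi(J)-\pi(J)\le\Phi^*-h/2+0.18\sigma<\Phi^*-0.3\sigma.$$
This contradicts Lemma 7. Some pair is therefore not bad, which proves the first assertion of Theorem 1.

### Step 6. Distinct members

Let $k\ge2$. While at least two seats remain, apply the first assertion to the unelected candidates and elect the set $\{a,b\}$. This fills one or two seats. If exactly one seat remains, fill it by Plurality Veto on the unelected candidates.

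Fix a consistent metric, and let $o_1\le\dots\le o_k$ be the $k$ smallest candidate costs. When $j$ seats are filled, some unelected candidate costs at most $o_{j+1}$. So each round of the first kind costs at most $3-\varepsilon$ times the sum of the values $o_i$ for the seats it fills.

By (2), a final Plurality Veto seat costs at most
$$o_k+2o_1\le(3-\varepsilon)o_k+\varepsilon o_1.$$
The total is at most $(3-\varepsilon+\varepsilon/k)\sum_i o_i$. This completes the proof of Theorem 1. ∎

The rule runs in polynomial time. The distortion of a given lottery is computable by linear programming [11], so one can examine all pairs.

## 4. Proof of Theorem 2

Random sampling approximately preserves the mass of every prefix of a typical voter's ranking, as used in [7, 12]. The difficulty is that the resulting error grows with the spread of the candidates' costs, which is unbounded. We first shift a little mass toward better candidates. The saving from this shift is proportional to the same spread, and it pays for the error.

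### The construction

**Order.** List the candidates by repeatedly removing a Plurality Veto winner.

**Shift.** Call a coordinate *fractional* if it lies in $(0,1)$. Starting from $y$, continuously move mass from the last fractional candidate in the list to the first. Stop when the vector is integral or the total mass moved is $\tau=\lceil6\sqrt k\rceil$. Since the sum is an integer, there is never exactly one fractional coordinate.

Let $y'$ be the result, let $F$ be its set of fractional candidates, and let $n=\sum_{c\in F}y'_c$. This is an integer, at most $k$.

**Round.** For $c\in F$, draw independent variables $\xi_c\in\{0,1\}$ with means $y'_c$. Let $Z=\sum_{c\in F}(\xi_c-y'_c)$. Let $Z_v$ be the largest absolute partial sum when these terms are added in the order $\succ_v$.

We have $\mathbb E Z^2\le n$, and Doob's inequality gives $\mathbb E Z_v^2\le4n$. So we can fix an outcome with
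$$\mathbb E_v(Z_v+|Z|)^2\le9n. \tag{15}$$
Flip $|Z|$ of the variables to make their sum exactly $n$. Let $S$ consist of the candidates with $y'_c=1$ or $\xi_c=1$.

Then $|S|=k$. Along $\succ_v$, every partial sum of $\mathbf 1_S-y'$ has absolute value at most $\Delta_v:=Z_v+|Z|$. The construction uses only the rankings.

### Analysis

Fix a consistent metric. Let $o$ be an optimal candidate, and put $M=\mathrm{SC}(o)\le\mathrm{SC}(y)/k$. By (2), a candidate costs at most $2M$ more than any later candidate in the list.

No candidate both gives and receives mass in the shift, so at most $k$ units move. Therefore
$$\mathrm{SC}(y')\le\mathrm{SC}(y)+2M\min\{\tau,k\}\le3\,\mathrm{SC}(y). \tag{16}$$
If $F$ is empty, the first inequality already proves the required bound.

Otherwise exactly $\tau$ units moved. Let $s$ and $s+\omega$ be the least and greatest costs in $F$. Every receiver comes weakly before all of $F$, so it costs at most $s+2M$. Every donor comes weakly after all of $F$, so it costs at least $s+\omega-2M$. Thus
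$$\mathrm{SC}(y')\le\mathrm{SC}(y)+\tau(4M-\omega). \tag{17}$$

Let $\rho_v=\max_{c,c'\in F}|d(v,c)-d(v,c')|$. The triangle inequality gives
$$|d(v,c)-\mathrm{SC}(c)|\le d(v,o)+M,\qquad d(c,c')\le\mathrm{SC}(c)+\mathrm{SC}(c').$$
Hence
$$\rho_v\le2\omega+2\min\{d(v,o)+M,\ s\}\le2\omega+2\sqrt{s\,(d(v,o)+M)}.$$
Summation by parts along each voter's ranking, followed by Cauchy–Schwarz and (15), gives
$$\mathrm{SC}(S)-\mathrm{SC}(y')\le\mathbb E_v[\Delta_v\rho_v]\le6\sqrt n\,\omega+6\sqrt{2nsM}.$$
The term $6\sqrt n\,\omega$ is absorbed by $-\tau\omega$ in (17). Also, $ns\le\mathrm{SC}(y')\le3\,\mathrm{SC}(y)$ by (16), and $\tau\le7\sqrt k$. We conclude that
$$\mathrm{SC}(S)\le\Big(1+\frac{28+6\sqrt6}{\sqrt k}\Big)\mathrm{SC}(y)\le\Big(1+\frac{43}{\sqrt k}\Big)\mathrm{SC}(y).$$

### The bound on $D_k$

Start from $y=0$. Add mass at unit rate according to a lottery of distortion at most $D^*$ for the election restricted to $\{c:y_c<1\}$. Recompute the lottery whenever a coordinate reaches 1, and stop at time $k$.

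At time $t<k$, at most $\lfloor t\rfloor$ coordinates are full. So the cost grows at rate at most $D^*o_{\lfloor t\rfloor+1}$, with $o_i$ as in Step 6. Thus $\mathrm{SC}(y)\le D^*\sum_{i\le k}o_i$ for every consistent metric. Round this $y$ as above, and use (1).

### Optimality of the rounding rate

Take $2k$ candidates, one voter for each possible ranking, and $y\equiv1/2$. Given a committee $S$, let $N_v$ count its members in the bottom half of $v$'s ranking.

If $N_v>k/2$, put $v$ at distance 3 from the candidates in her bottom half. Set all other voter–candidate distances to 1, and all remaining distances between distinct points to 2. This is a consistent metric with $\mathrm{SC}(y)\le2k$.

Since $N_v$ is hypergeometric with mean $k/2$ and mean absolute deviation $\Theta(\sqrt k)$,
$$\mathrm{SC}(S)-\mathrm{SC}(y)=2\,\mathbb E_v\max\{0,N_v-k/2\}=\Omega(\sqrt k).\qquad∎$$

## 5. Proof of Theorem 3

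We use the model of [2]. Candidates occupy distinct points of the line, and each voter is strictly closer to the candidates she ranks higher. The rule sees only the rankings, and distortion is measured over consistent line embeddings.

Put $\Lambda=\sqrt{\lfloor(k+1)^2/4\rfloor}$. The claimed distortion is $1+2\Lambda/k$. The matching lower bound, for elections with at least $2k$ candidates, is proved in [2]. Its two-cluster instances become strict if we spread each cluster slightly, keep the voters between the clusters, and move midpoint voters slightly toward their preferred side.

For the upper bound, we use that $\Lambda\ge\lceil k/2\rceil$ and that $r(k+1-r)\le\Lambda^2$ for every integer $r$.

### Windows

Write the candidates as $c_1<\dots<c_m$, and let $W_j=\{c_{j+1},\dots,c_{j+k}\}$. Since $\mathrm{SC}$ is convex as a function on the line, one of these *windows* is optimal.

Step $j$ passes from $W_{j-1}$ to $W_j$ and changes the cost by
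$$\Delta_j=\mathrm{SC}(c_{j+k})-\mathrm{SC}(c_j).$$
Let $z_j=(c_j+c_{j+k})/2$. Let $p_j$ be the fraction of voters to the left of $z_j$, who are exactly those preferring $c_j$ to $c_{j+k}$. The sequence $p_j$ is nondecreasing.

Let $W_\alpha$ and $W_\beta$ be the top-$k$ sets of the leftmost voter $u$ and the rightmost voter $u'$. Steps $j\le\alpha$ benefit everyone, and steps $j>\beta$ hurt everyone. So one of $W_\alpha,\dots,W_\beta$ is optimal.

**These windows are determined by the rankings, up to reversal.** Two voters disagree on a candidate pair exactly when its midpoint lies between them. Thus two voters with the most disagreements have the rankings of $u$ and $u'$.

The candidates strictly between their two favorites are exactly those that each of the two voters prefers to the other's favorite. Together with $W_\alpha\cup W_\beta$, they form the set $Q=\{c_{\alpha+1},\dots,c_{\beta+k}\}$. The ranking of $u'$ orders $Q\setminus W_\beta$ along the line, and the ranking of $u$ orders $Q\setminus W_\alpha$. This identifies the two candidates exchanged at each step $\alpha<j\le\beta$, and hence also $p_j$.

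**At most $k$ steps are needed.** Voters to the right of $z_{j+k}$ gain the full distance $c_{j+k}-c_j$ in step $j$. Only voters to the left of $z_j$ lose in that step, and they lose at most that distance. So $p_j+p_{j+k}\le1$ implies $\Delta_j\le0$. Symmetrically, $p_j+p_{j+k}\ge1$ implies $\Delta_{j+k}\ge0$.

If more than $k$ steps remain, monotonicity of $p_j$ ensures that one of these tests lets us discard the first or the last window. After reindexing, we have windows $W_0,\dots,W_N$ with $N\le k$. In every consistent embedding one of them is optimal, and $0<p_1\le\dots\le p_N<1$.

### The rule

Let $h$ be the number of steps with $p_j\le1/2$. Reflect the line if necessary so that $h\ge N/2$. Put $\theta_j=p_j/(1-p_j)$. Elect $W_r$, where $r\ge0$ is the least index satisfying
$$(j-r)\max\{1,1/\theta_j\}\le\Lambda\qquad\text{for all }r<j\le N. \tag{18}$$
The index $h$ satisfies this condition, so $r\le h$.

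### Analysis

Let $W_s$ be optimal, with $0\le s\le N$, and put $G=\mathrm{SC}(W_r)-\mathrm{SC}(W_s)$. Let $F$ be the distribution function of the voters' positions. The cost of a median point is
$$M=\int_{\mathbb R}\min\{F,1-F\}\le\mathrm{SC}(W_s)/k.$$
We must show that $G\le(2\Lambda/k)\,\mathrm{SC}(W_s)$. For this, $G\le2\Lambda M$ suffices.

**Case 1: $s\ge r$.** We have $-\Delta_j\le2\int_{z_j}^\infty(1-F)$. Sum this over $r<j\le s$. At a point $z$, let $j$ be the largest index in this range with $z_j\le z$, if there is one. Then $F(z)\ge p_j$. By (18), the summed integrand is
$$2(j-r)(1-F(z))\le2\Lambda\min\{F(z),1-F(z)\}.$$
So $G\le2\Lambda M$.

**Case 2: $s<r\le\Lambda$.** For $j\le r$ we have $p_j\le1/2$. Hence $\Delta_j\le2\int_{-\infty}^{z_j}F\le2M$, and again $G\le2\Lambda M$.

**Case 3: $s<r$ and $r>\Lambda$.** The index $r-1$ violates (18) at some $j\ge r$. Since $j-r+1\le k-r+1\le\Lambda$, this forces
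$$\theta:=\theta_j<(j-r+1)/\Lambda.$$

We use the following bound from [1]: if a fraction $p<1$ of the voters prefer $a$ to $b$, then $\mathrm{SC}(b)\le\big(1+\frac{2p}{1-p}\big)\mathrm{SC}(a)$. It gives
$$\mathrm{SC}(c_{i+k})\le(1+2\theta)\,\mathrm{SC}(c_i)\qquad(1\le i\le j).$$
By convexity and the optimality of $W_s$, the costs $\mathrm{SC}(c_{i+k})$ are nondecreasing for $i>s$. So for $s<i\le i'\le j$,
$$\Delta_i\le\frac{2\theta}{1+2\theta}\,\mathrm{SC}(c_{i+k})\le\frac{2\theta}{1+2\theta}\,\mathrm{SC}(c_{i'+k})\le2\theta\,\mathrm{SC}(c_{i'}).$$
Taking $i'=i$ gives $2\theta\sum_{s<i\le r}\mathrm{SC}(c_i)\ge G$. For each $r<i'\le j$, averaging over $s<i\le r$ gives $2\theta\,\mathrm{SC}(c_{i'})\ge G/r$.

All of $c_{s+1},\dots,c_j$ belong to $W_s$. Therefore $2\theta\,\mathrm{SC}(W_s)\ge jG/r$. Since $j\le k$,
$$\frac{2\theta r}{j}\le\frac{2r(j-r+1)}{j\Lambda}\le\frac{2r(k-r+1)}{k\Lambda}\le\frac{2\Lambda}{k}.$$
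Thus $G\le(2\Lambda/k)\,\mathrm{SC}(W_s)$, as required. ∎
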